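\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
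\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Ranks of finite groups of bimeromorphic selfmaps of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex threefold, not necessarily K\"ahler. We prove that the finite groups of bimeromorphic selfmaps of $X$ have a bounded number of generators. We also prove that if $(\ZZ/N\ZZ)^r$ acts faithfully on $X$ by bimeromorphic maps for arbitrarily large $N$, then $r \leqslant 6$, which is sharp. Both results extend, with the bound $2n$ in place of $6$, to all compact complex manifolds of dimension $n$ and algebraic dimension at least $n-3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with finite subgroups of the group $\Bim(X)$ of bimeromorphic selfmaps of a compact complex manifold $X$ which need not be K\"ahler. For groups acting by biholomorphic maps, the number of generators is restricted by the topology of $X$ alone. The first part of the next theorem is due to L.~Mann and J.~Su \cite{MS63}, and the second to I.~Mundet i Riera \cite{Mun21}.

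\begin{theorem}\label{topological}
Let $M$ be a closed connected topological manifold of dimension $m$.
\begin{enumerate}
\item The ranks of finite abelian groups acting faithfully on $M$ are bounded.
\item If $(\ZZ/N\ZZ)^r$ acts faithfully on $M$ for arbitrarily large $N$, then $r \leqslant 3m/2$.
\end{enumerate}
\end{theorem}

A finite subgroup of $\Bim(X)$ acts biholomorphically on some modification of $X$. The modification depends on the subgroup, and there is no a priori bound for its Betti numbers, so Theorem \ref{topological} gives no information about $\Bim(X)$. For projective varieties this difficulty is overcome by the minimal model program. Part (1) below follows from the work of Yu.~Prokhorov and C.~Shramov \cite[Remark 6.9]{PS14} and C.~Birkar \cite{Bir21}. Part (2) was proved by A.~Golota \cite[Theorem 1.5]{Gol24}.

\begin{theorem}\label{projective}
Let $X$ be a complex projective variety.
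\begin{enumerate}
\item The ranks of finite abelian subgroups of $\Bir(X)$ are bounded.
\item If $\Bir(X)$ contains $(\ZZ/N\ZZ)^r$ for arbitrarily large $N$, then $r \leqslant 2\dim(X)$.
\end{enumerate}
\end{theorem}

Golota also showed that equality in (2) characterizes abelian varieties up to birational equivalence. He extended (2) to a class of compact K\"ahler spaces that includes all K\"ahler threefolds \cite[Theorem 1.6]{Gol24}. More is known for rationally connected varieties: J.~Koll\'ar and Z.~Zhuang \cite{KZ24} found the optimal bound for the rank, and K.~Loginov \cite{Log26} classified the finite abelian groups that occur in dimension three. Without the K\"ahler assumption, finite groups acting on surfaces were studied in \cite{PS21} by means of the Enriques--Kodaira classification. These results lead to the following question.

\begin{question}\label{question}
Does Theorem \ref{projective} hold for the group $\Bim(X)$ of an arbitrary compact complex manifold $X$? In particular, can a single group $\Bim(X)$ contain all finite groups?
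\end{question}

From dimension three on, non-K\"ahler manifolds have neither a classification nor a minimal model program. Our main result answers Question \ref{question} in dimension three.

\begin{theorem}\label{Main}
Let $X$ be a compact complex manifold of dimension $3$. Then the ranks of finite abelian subgroups of $\Bim(X)$ are bounded. If $\Bim(X)$ contains $(\ZZ/N\ZZ)^r$ for arbitrarily large $N$, then $r \leqslant 6$.
\end{theorem}

More generally, it is enough that the fibers of the algebraic reduction have dimension at most three. We write $a(X)$ for the algebraic dimension of $X$.

\begin{theorem}\label{MainGeneral}
Let $X$ be a compact complex manifold of dimension $n$ with $a(X) \geqslant n-3$. Then the ranks of finite abelian subgroups of $\Bim(X)$ are bounded. If $\Bim(X)$ contains $(\ZZ/N\ZZ)^r$ for arbitrarily large $N$, then $r \leqslant 2n$.
\end{theorem}

Complex tori show that the bound $2n$ is optimal. By standard group theory, the theorem also bounds the number of generators of every finite subgroup of $\Bim(X)$, see Corollary \ref{allgroups}. We do not settle Question \ref{question} when $a(X) \leqslant n-4$, and we do not characterize the case $r = 2n$.

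The essential case is that of a threefold with $a(X) = 0$, where we use equivariant topology in place of minimal models. Let $G = (\ZZ/N\ZZ)^r$ act on a modification $Y$ of $X$, and let $\ZZ^r$ act on $Y$ through $G$. We first show that the cohomology classes of $\ZZ^r$ of high degree become divisible by a prime in the equivariant cohomology of $Y$. This forces torsion in the Borel spectral sequence. On the other hand, $Y$ contains only finitely many prime divisors, and $G$ permutes them. We use them to remove the unbounded part of $H^2$ and $H^3$ from the cochain complex, equivariantly and without contracting anything. The only unbounded part that remains is close to a permutation module, and permutation modules contribute no torsion. The final comparison is in the spirit of the dimension count of \cite{MS63} and of W.~Browder's estimates for exponents \cite{Bro83}.

The paper is organized as follows. Section 2 contains preliminary material. In subsection 3.1 we prove the divisibility statement (Proposition \ref{divisible}). In subsection 3.2 we derive from it a cohomological criterion for bounding $r$ (Theorem \ref{criterion}), valid in any dimension. In subsection 3.3 we verify this criterion for surfaces and threefolds of algebraic dimension zero. Theorems \ref{Main} and \ref{MainGeneral} are proved in subsection 3.4.

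\section{Preliminaries}

\subsection{Conventions and terminology}
Compact complex manifolds are assumed to be connected unless they are introduced as disjoint unions. A \emph{modification} of $X$ is a bimeromorphic morphism $Y \to X$ from a compact complex manifold. Cohomology has integer coefficients unless stated otherwise. The \emph{rank} of a finite abelian group is its minimal number of generators.

If a finite group $G$ acts on a manifold $Y$, then $\RG(Y)$ denotes the cochain complex of $Y$, viewed as an object of the derived category of $\ZZ[G]$-modules. A \emph{permutation module} is a finite direct sum of modules of the form $\ZZ[G/H]$.

\subsection{Ranks of abelian subgroups}

\begin{definition}
Let $\Gamma$ be a group. We denote by $\rho(\Gamma)$ the supremum of the ranks of its finite abelian subgroups. We denote by $\rho_\infty(\Gamma)$ the supremum of the integers $r \geqslant 0$ such that $\Gamma$ contains $(\ZZ/N\ZZ)^r$ for arbitrarily large $N$.
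\end{definition}

Every group has a countable subgroup with the same values of $\rho$ and $\rho_\infty$. The second inequality in the next lemma is a form of \cite[Lemma 2.11]{Gol24}.

\begin{lemma}\label{subadditive}
Let $1 \to \Gamma' \to \Gamma \to \Gamma''$ be an exact sequence of groups. Then
$$\rho(\Gamma) \leqslant \rho(\Gamma') + \rho(\Gamma'') \quad \text{and} \quad \rho_\infty(\Gamma) \leqslant \rho_\infty(\Gamma') + \rho_\infty(\Gamma'').$$
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, we may assume that $r' = \rho_\infty(\Gamma')$ and $r'' = \rho_\infty(\Gamma'')$ are finite. Let $G \simeq (\ZZ/N\ZZ)^r$ be a subgroup of $\Gamma$ with $r = r'+r''+1$, and put $G' = G \cap \Gamma'$. By the elementary divisor theorem,
$$G' \simeq \bigoplus_{l=1}^r \ZZ/n_l\ZZ, \qquad G/G' \simeq \bigoplus_{l=1}^r \ZZ/(N/n_l)\ZZ, \qquad n_1 \mid \dots \mid n_r \mid N.$$
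Put $m = n_{r''+1}$. Then $\Gamma'$ contains $(\ZZ/m\ZZ)^{r'+1}$ and $\Gamma''$ contains $(\ZZ/(N/m)\ZZ)^{r''+1}$. Hence both $m$ and $N/m$ are bounded, and so is $N$.
\end{proof}

\subsection{The algebraic reduction}
Let $X$ be a compact complex manifold. After replacing $X$ by a modification, there is a surjective holomorphic map $f \colon X \to B$ with connected fibers onto a projective manifold of dimension $a(X)$ which identifies the fields of meromorphic functions of $B$ and $X$, see \cite[\S 3]{Ue75}. The action of $\Bim(X)$ on this field gives an exact sequence
\begin{equation}\label{reduction}
1 \to \Bim(X)_f \to \Bim(X) \to \Bir(B),
\end{equation}
where $\Bim(X)_f$ consists of the maps $g$ with $f \circ g = f$. The following observation is well known, cf.~\cite{PS20}.

\begin{lemma}\label{fiber}
Every countable subgroup $\Gamma \subset \Bim(X)_f$ embeds into $\Bim(F)$ for some smooth fiber $F$ of $f$.
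\end{lemma}

\begin{proof}
For every $g \in \Gamma \setminus \{1\}$ there is a proper analytic subset $Z_g \subset X$ outside which $g$ is an open embedding without fixed points. By Baire's theorem, some point lies over a regular value of $f$ and outside all $Z_g$. Let $F$ be the fiber through this point. It is a connected manifold contained in no $Z_g$. Hence restriction to $F$ defines an injective homomorphism $\Gamma \to \Bim(F)$.
\end{proof}

When the base is a point, we will rely on the following finiteness theorem \cite{Kra75, FF79}.

\begin{theorem}\label{krasnov}
A compact complex manifold of algebraic dimension zero contains only finitely many prime divisors.
\end{theorem}

\subsection{Modifications and finite group actions}
We recall the standard regularization of a finite group.

\begin{lemma}\label{regularization}
Let $X$ be a compact complex manifold and let $G \subset \Bim(X)$ be a finite subgroup. Then there is a modification $Y \to X$ on which $G$ acts biholomorphically.
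\end{lemma}

\begin{proof}
Consider the image of the meromorphic map $X \dasharrow \prod_{g \in G} X$ given by $x \mapsto (g^{-1}x)_{g}$. The group $G$ acts on it by permuting the factors, and its projection to the factor $g = 1$ is bimeromorphic. Take for $Y$ an equivariant resolution of this image \cite{BM97}.
\end{proof}

We use the weak factorization theorem in the following form \cite[Theorem 0.3.1]{AKMW}.

\begin{theorem}\label{factorization}
Every modification $Y \to X$ of a compact complex manifold is a composition of blow-ups and blow-downs with smooth centers, such that all intermediate manifolds are modifications of $X$.
\end{theorem}

\subsection{Cohomology of lattices}\label{lattices}
Let $\Lambda \simeq \ZZ^r$, and let $\Lambda \to G$ be a homomorphism to a finite group. We will use three elementary facts about the cohomology of $\Lambda$ with coefficients in a $\ZZ[G]$-module $M$.
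\begin{enumerate}
\item[(L1)] The group $H^a(\Lambda, M)$ is a subquotient of $M^{\binom{r}{a}}$, since it is computed by a Koszul complex.
\item[(L2)] If $M$ is a permutation module, then $H^a(\Lambda, M)$ is torsion free. Indeed, by Shapiro's lemma it is a direct sum of integral cohomology groups of sublattices of $\Lambda$.
\item[(L3)] Suppose that $\Lambda$ acts trivially on $M$, and let $e$ be a positive integer. A basis of $\Lambda$ identifies both $H^a(e\Lambda, M)$ and $H^a(\Lambda, M)$ with $M^{\binom{r}{a}}$, and the transfer $H^a(e\Lambda, M) \to H^a(\Lambda, M)$ becomes multiplication by $e^{r-a}$. Indeed, it suffices to check this for $M = \ZZ$, where restriction is multiplication by $e^a$ and its composition with the transfer is multiplication by $e^r$.
\end{enumerate}

Now let $K$ be a bounded complex of $\ZZ[G]$-modules with finitely generated cohomology. Assume that $H^i(K) = 0$ for $i < 0$ and that $H^0(K)$ is the trivial module $\ZZ$. Consider the spectral sequence
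\begin{equation}\label{ss}
E_2^{a,i} = H^a(\Lambda, H^i(K)) \Longrightarrow H^{a+i}(\Lambda, K).
\end{equation}
It is compatible with transfers from sublattices of finite index.

\begin{lemma}\label{spectral}
The torsion subgroup of $E_\infty^{a,i}$ is a subquotient of the torsion subgroup of $E_2^{a,i}$. For every $j$ there is an exact sequence
\begin{equation}\label{edge}
0 \to H^j(\Lambda, \ZZ) \to H^j(\Lambda, K) \to Q^j(\Lambda) \to 0,
\end{equation}
where $Q^j(\Lambda)$ has a filtration with successive quotients $E_\infty^{j-i,i}$ for $i \geqslant 1$.
\end{lemma}

\begin{proof}
The algebra $\QQ[G]$ is semisimple, so $K \otimes \QQ$ is isomorphic to the sum of its shifted cohomology modules. Hence all differentials in \eqref{ss} have finite image, and $E_\infty^{a,i}$ is the quotient of a subgroup of $E_2^{a,i}$ by a finite subgroup. This gives the first assertion. Since $E_2^{j,0} = H^j(\Lambda, \ZZ)$ is torsion free, it equals $E_\infty^{j,0}$, which gives the second.
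\end{proof}

\section{Main results}

\subsection{Divisibility of equivariant classes}
The following statement involves only the dimension of the manifold, and not its Betti numbers.

\begin{proposition}\label{divisible}
Let $N > 1$ be a power of a prime $p$, and let $\Lambda \simeq \ZZ^r$. Suppose that $G = \Lambda/N\Lambda$ acts faithfully and biholomorphically on a compact complex manifold $Y$ of dimension $n$. Let $j$ be an integer such that
\begin{equation}\label{range}
(N-1)(j-2n) > 2n.
\end{equation}
Then every element in the image of $H^j(\Lambda, \ZZ) \to H^j(\Lambda, \RG(Y))$ is divisible by $p$.
\end{proposition}

\begin{proof}
Choose a $G$-invariant triangulation of $Y$ in which the stabilizer of each simplex fixes it pointwise \cite{Ill78}. Let $C_\bullet$ be its chain complex over $\FF_p$. Then $C_i$ is a direct sum of modules $\FF_p[G/H]$, where $H$ is the stabilizer of an $i$-simplex. Such a simplex lies in a component of the fixed locus of $H$ of complex dimension at least $i/2$. The abelian group $H$ acts faithfully on the normal space to this component. So the rank $k$ of $H$ is at most $n - i/2$, and in particular
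\begin{equation}\label{cells}
i + k \leqslant 2n.
\end{equation}

An integral class is divisible by $p$ if its reduction modulo $p$ vanishes. By duality over $\FF_p$, it therefore suffices to show that the augmentation $C_\bullet \to \FF_p$ induces the zero map
\begin{equation}\label{augmentation}
H_j(\Lambda, C_\bullet) \to H_j(\Lambda, \FF_p).
\end{equation}

Let $\lambda_1, \ldots, \lambda_r$ be a basis of $\Lambda$. In the group ring $R = \FF_p[\Lambda]$, the elements $u_l = \lambda_l - 1$ generate the augmentation ideal $\mm$. Put $V = \FF_p^r$. The homology $H_*(\Lambda, C_\bullet)$ is computed by the total complex $L$ with terms $C_i \otimes \wedge^a V$, whose differential combines the boundary map of $C_\bullet$ with the Koszul differential of $u_1, \ldots, u_r$. Define
$$F^w(C_i \otimes \wedge^a V) = \mm^{w-a}C_i \otimes \wedge^a V,$$
where $\mm^s = R$ for $s \leqslant 0$. This is a decreasing filtration of $L$ by subcomplexes with $F^0L = L$. We refer to $w$ as the weight. The map \eqref{augmentation} is induced by the map $L_j \to \wedge^j V$ which is the augmentation on $C_0 \otimes \wedge^j V$ and is zero on the other summands. It vanishes on $F^{j+1}L_j$. Thus it is enough to prove that $H_j(L/F^{j+1}L) = 0$, and for this it is enough to prove that $H_j(\gr^w L) = 0$ for all $w \leqslant j$.

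The ring $\gr R$ is the polynomial ring $\FF_p[u_1, \ldots, u_r]$. Filtering $\gr L$ by the index $i$, we reduce the problem to the following claim: for every summand $M = \FF_p[G/H]$ of $C_i$, the graded vector space
$$\Tor^{\gr R}_{a}(\gr M, \FF_p), \qquad a = j-i,$$
is concentrated in weights greater than $j$.

Choose a basis $\lambda'_1, \ldots, \lambda'_r$ of $\Lambda$ adapted to the preimage of $H$. In this basis $G/H = \bigoplus_l \ZZ/q_l\ZZ$, where each $q_l$ divides $N$, and exactly $k$ of the numbers $q_l$ differ from $N$. Put $v_l = \lambda'_l - 1$. The $q_l$ are powers of $p$, so
$$\gr M = \FF_p[v_1, \ldots, v_r]/(v_1^{q_1}, \ldots, v_r^{q_r}).$$
Hence $\Tor^{\gr R}_*(\gr M, \FF_p)$ is an exterior algebra on generators of homological degree one and of weights $q_1, \ldots, q_r$. A product of $a$ distinct generators has weight at least $a + (N-1)(a-k)$. By \eqref{cells}, both $a$ and $a-k$ are at least $j-2n$. By \eqref{range}, the weight is therefore at least
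$$j - 2n + (N-1)(j-2n) > j.$$
This proves the claim and the proposition.
\end{proof}

We will use two cases of \eqref{range}. It holds for $j = 4n+1$ and every $N \geqslant 2$, and for $j = 2n+1$ and every $N \geqslant 2n+2$.

\subsection{Actions with tame cohomology}
We now introduce a class of modules which may have arbitrarily large rank, but produce little torsion in the spectral sequence \eqref{ss}.

\begin{definition}\label{tame}
Let $b$ be a positive integer. An abelian group is \emph{$b$-small} if it is generated by $b$ elements and its torsion subgroup has order at most $b$. A $\ZZ[G]$-module $M$ is \emph{$b$-tame} if there is an exact sequence of $\ZZ[G]$-modules
\begin{equation}\label{tameseq}
0 \to M' \to M \to P \to M'' \to 0,
\end{equation}
where $P$ is a permutation module (possibly zero), $M'$ is $b$-small, and $M''$ is finite of order at most $b$.

An action of a finite group $G$ on a compact complex manifold $Y$ of dimension $n$ is \emph{$b$-tame} if there is a morphism $\RG(Y) \to K$ in the derived category of $\ZZ[G]$-modules such that
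\begin{itemize}
\item it induces an isomorphism on $H^0$;
\item $H^i(K) = 0$ for $i < 0$ and for $i > 2n$;
\item $H^i(K)$ is $b$-tame for $1 \leqslant i \leqslant 2n$.
\end{itemize}
\end{definition}

There are finitely many $b$-small groups up to isomorphism. By Minkowski's theorem \cite{Ser07}, the automorphisms of finite order of each of them have bounded order. We fix a positive integer $e = e(b)$ which is divisible by all these orders and by $b!$.

\begin{lemma}\label{tametorsion}
Let $\Lambda \simeq \ZZ^r$, let $\Lambda \to G$ be a homomorphism to a finite group, and let $M$ be a $b$-tame $\ZZ[G]$-module. Put $\Lambda_m = e^m\Lambda$.
\begin{enumerate}
\item The torsion subgroup of $H^a(\Lambda, M)$ has rank at most $b\binom{r}{a} + b\binom{r}{a-1}$.
\item If $a < r$ and $m \geqslant 1$, then the transfer $H^a(\Lambda_{m+2}, M) \to H^a(\Lambda_m, M)$ vanishes on the torsion subgroup.
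\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline{M}$ be the image of $M$ in $P$. For every $m \geqslant 0$ there are exact sequences
\begin{gather}
H^a(\Lambda_m, M') \to H^a(\Lambda_m, M) \to H^a(\Lambda_m, \overline{M}), \label{first}\\
H^{a-1}(\Lambda_m, M'') \to H^a(\Lambda_m, \overline{M}) \to H^a(\Lambda_m, P). \label{second}
\end{gather}
By (L2), every torsion element of $H^a(\Lambda_m, \overline{M})$ comes from $H^{a-1}(\Lambda_m, M'')$. Assertion (1) now follows from (L1).

By the choice of $e$, the lattice $\Lambda_1$ acts trivially on $M'$ and $M''$, and $e$ annihilates both $M''$ and the torsion of $M'$. Let $x \in H^a(\Lambda_{m+2}, M)$ be a torsion element, and let $x'$ be its transfer to $\Lambda_{m+1}$. The image of $x$ in $H^a(\Lambda_{m+2}, \overline{M})$ comes from $H^{a-1}(\Lambda_{m+2}, M'')$, on which the transfer vanishes by (L3). By \eqref{first}, the class $x'$ is the image of some $y \in H^a(\Lambda_{m+1}, M')$. The first map in \eqref{first} has finite kernel, because $M' \otimes \QQ$ is a direct summand of $M \otimes \QQ$. Hence $y$ is a torsion element. Since $r - a \geqslant 1$, its transfer to $\Lambda_m$ vanishes by (L3).
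\end{proof}

\begin{theorem}\label{criterion}
For all positive integers $n$ and $b$ there are constants $r_0$ and $N_0$ with the following property. Suppose that $G = (\ZZ/N\ZZ)^r$, where $N > 1$ is a prime power, has a faithful biholomorphic $b$-tame action on a compact complex manifold $Y$ of dimension $n$. Then $r \leqslant r_0$. If moreover $N \geqslant N_0$, then $r \leqslant 2n$.
\end{theorem}

\begin{proof}
Let $p$ be the prime dividing $N$. Write $G = \Lambda/N\Lambda$, and let $K$ be as in Definition \ref{tame}. The first map in \eqref{edge} factors through $H^j(\Lambda, \RG(Y))$.

Put $j = 4n+1$. The sequence \eqref{edge} gives an exact sequence
$$Q^j(\Lambda)[p] \to H^j(\Lambda, \ZZ)/p \to H^j(\Lambda, K)/p,$$
where $[p]$ denotes the kernel of multiplication by $p$. The second map is zero by Proposition \ref{divisible}. Hence the dimension of $Q^j(\Lambda)[p]$ over $\FF_p$ is at least $\binom{r}{j}$. Estimating this dimension from above by Lemmas \ref{spectral} and \ref{tametorsion}(1), we obtain
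$$\binom{r}{j} \leqslant b\sum_{i=1}^{2n}\left(\binom{r}{j-i} + \binom{r}{j-i-1}\right).$$
The left-hand side is a polynomial in $r$ of degree $j$, while the right-hand side has degree $j-1$. So $r$ is bounded in terms of $n$ and $b$.

For the second assertion, put $N_0 = (2n+2)e^{4n+1}$. Suppose that $N \geqslant N_0$ and $r > 2n$. The restriction of a $b$-tame action to a subgroup is $b$-tame, so we may assume that $r = 2n+1$. As before, let $\Lambda_m = e^m\Lambda$. The image of $\Lambda_{4n+1}$ in $G$ is $\Lambda_{4n+1}/N'\Lambda_{4n+1}$, where
$$N' = N/\gcd(N, e^{4n+1}) \geqslant 2n+2.$$
Let $\omega$ be a generator of $H^r(\Lambda_{4n+1}, \ZZ) \simeq \ZZ$. By Proposition \ref{divisible}, applied with $j = r$, there is a class $\eta \in H^r(\Lambda_{4n+1}, K)$ such that $\omega = p\eta$. The image of $\eta$ in $Q^r(\Lambda_{4n+1})$ is a torsion element.

Each group $Q^r(\Lambda_m)$ has a filtration with $2n$ successive quotients $E_\infty^{r-i,i}$, where $1 \leqslant i \leqslant 2n$. By Lemmas \ref{spectral} and \ref{tametorsion}(2), for $m \geqslant 1$ the transfer from $\Lambda_{m+2}$ to $\Lambda_m$ annihilates the torsion in each of these quotients. It therefore moves every torsion element one step down in the filtration. Applying this $2n$ times, we see that the transfer $\tr$ from $\Lambda_{4n+1}$ to $\Lambda_1$ annihilates the torsion of $Q^r(\Lambda_{4n+1})$. Thus $\tr(\eta)$ lies in the subgroup $H^r(\Lambda_1, \ZZ) \simeq \ZZ$ of $H^r(\Lambda_1, K)$. But $p \cdot \tr(\eta) = \tr(\omega)$ generates this subgroup by (L3), a contradiction.
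\end{proof}

\subsection{Manifolds of algebraic dimension zero}
Let $X$ be a compact complex threefold with $a(X) = 0$, and let $X^\circ \subset X$ be the complement of a (possibly empty) union of prime divisors. For a modification $Y \to X$, we denote by $Y^\circ$ the preimage of $X^\circ$. We use the same notation for any space mapping to $X$.

By Theorem \ref{krasnov}, the manifold $Y$ has finitely many prime divisors. Let $S$ be the disjoint union of the minimal resolutions of their normalizations. Every automorphism of $Y$ lifts uniquely to $S$. The natural map $\iota \colon S^\circ \to Y^\circ$ is proper, so we have Gysin maps and a restriction map
$$\alpha_i = \iota_* \colon H^{i-2}(S^\circ) \to H^i(Y^\circ) \quad (i = 2, 3), \qquad \beta = \iota^* \colon H^4(Y^\circ) \to H^4(S^\circ).$$
The group $H^4(S^\circ)$ is freely generated by the prime divisors that are contained in $Y^\circ$. Blowing up a point on a smooth surface does not change $H^0$, $H^1$ or $H^4$. Hence the maps $\alpha_2$, $\alpha_3$ and $\beta$ can be computed using any resolutions of the prime divisors.

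\begin{lemma}\label{invariance}
The groups $H^1(Y^\circ)$, $H^5(Y^\circ)$, $H^6(Y^\circ)$, and the kernels and cokernels of $\alpha_2$, $\alpha_3$ and $\beta$, are finitely generated. Up to isomorphism, they do not depend on the modification $Y \to X$.
\end{lemma}

\begin{proof}
The complement of an analytic subset in a compact complex manifold has finitely generated cohomology. By Theorem \ref{factorization}, it remains to compare $Y$ with its blow-up $\sigma \colon Y_1 \to Y$ along a point or a smooth connected curve $Z$. We may assume that $Z$ meets $Y^\circ$. Let $E$ be the exceptional divisor. Since $\sigma_*\sigma^*$ is the identity, we have $H^i(Y_1^\circ) = \sigma^*H^i(Y^\circ) \oplus \Ker \sigma_*$. By the Mayer--Vietoris sequence of the blow-up, restriction to $E^\circ$ induces an isomorphism
\begin{equation}\label{blowup}
H^i(Y_1^\circ)/\sigma^*H^i(Y^\circ) \simeq H^i(E^\circ)/H^i(Z^\circ).
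\end{equation}
The right-hand side vanishes for $i = 1, 5, 6$. For $i = 4$ we get an exact sequence
\begin{equation}\label{degreefour}
0 \to H^4(Y^\circ) \xrightarrow{\sigma^*} H^4(Y_1^\circ) \to H^4(E^\circ) \to 0.
\end{equation}

Let $i = 2$ or $3$. The image of the Gysin map $H^{i-2}(E^\circ) \to H^i(Y_1^\circ)$ lies in $\Ker\sigma_*$, because $Z$ has real codimension at least $4$. The composition of this map with restriction to $E^\circ$ is multiplication by $c_1(\mathcal{O}_E(-1))$. By the projective bundle formula, it maps $H^{i-2}(E^\circ) = H^{i-2}(Z^\circ)$ isomorphically onto the right-hand side of \eqref{blowup}. So there is an exact sequence
\begin{equation}\label{degreelow}
0 \to H^{i-2}(E^\circ) \to H^i(Y_1^\circ) \xrightarrow{\sigma_*} H^i(Y^\circ) \to 0.
\end{equation}

Let $T$ be a disjoint union of resolutions of the strict transforms of the prime divisors of $Y$. We compute the three maps using $T$ for $Y$ and $T \sqcup E$ for $Y_1$. The maps $\alpha_i$ give a morphism from the split sequence
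$$0 \to H^{i-2}(E^\circ) \to H^{i-2}(T^\circ \sqcup E^\circ) \to H^{i-2}(T^\circ) \to 0$$
to \eqref{degreelow}, which is the identity on the left term. The maps $\beta$ give a morphism from \eqref{degreefour} to the split sequence
$$0 \to H^4(T^\circ) \to H^4(T^\circ \sqcup E^\circ) \to H^4(E^\circ) \to 0,$$
which is the identity on the right term. The snake lemma completes the proof.
\end{proof}

Linear relations between the classes of divisors would make the cokernel of $\beta$ infinite, which Definition \ref{tame} does not allow. We choose $X^\circ$ so as to remove them.

\begin{lemma}\label{open}
After replacing $X$ by a modification, one can choose $X^\circ$ so that for every modification $Y \to X$ the subset $Y^\circ$ is invariant under $\Aut(Y)$ and the cokernel of $\beta$ is finite.
\end{lemma}

\begin{proof}
For a modification $Y$, let $W(Y)$ be the vector space of $\QQ$-divisors on $Y$ with trivial class in $H^2(Y, \QQ)$. By Lemma \ref{invariance}, applied with $X^\circ = X$, its dimension does not depend on $Y$. Hence pullback gives an isomorphism $W(X) \simeq W(Y)$.

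Choose a basis $D_1, \ldots, D_s$ of $W(X)$ consisting of integral divisors, and write $D_l = D_l^+ - D_l^-$ with $D_l^\pm$ effective. We pass to a modification on which all the ideals $\mathcal{O}_X(-D_l^+) + \mathcal{O}_X(-D_l^-)$ become invertible. In this way we may assume that the positive and negative parts of each $D_l$ have disjoint supports. Then the support of the pullback of $D_l$ to any modification is the preimage of the support of $D_l$.

Let $X^\circ$ be the complement of the union of the supports of $D_1, \ldots, D_s$. For every $Y$, the set $Y \setminus Y^\circ$ is the union of the supports of all elements of $W(Y)$. It is therefore invariant under $\Aut(Y)$. Moreover, the prime divisors contained in $Y^\circ$ have linearly independent classes in $H_4(Y, \QQ)$. So the map $H^4(Y, \QQ) \to H^4(S^\circ, \QQ)$ is surjective. This map factors through $\beta \otimes \QQ$, and hence the cokernel of $\beta$ is finite.
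\end{proof}

\begin{proposition}\label{uniform}
Let $X$ be a compact complex manifold of dimension $2$ or $3$ with $a(X) = 0$. There is an integer $b$ such that every finite subgroup $G \subset \Bim(X)$ has a faithful biholomorphic $b$-tame action on some modification of $X$.
\end{proposition}

\begin{proof}
Suppose first that $\dim(X) = 3$, and choose $X$ and $X^\circ$ as in Lemma \ref{open}. By Lemma \ref{regularization}, the group $G$ acts biholomorphically on a modification $Y$ of $X$. It then acts on the oriented manifolds $Y^\circ$ and $S^\circ$ preserving the orientations, and the proper map $\iota$ is equivariant. By Poincar\'e duality, pushforward of Borel--Moore chains gives a morphism $\RG(S^\circ)[-2] \to \RG(Y^\circ)$ in the derived category of $\ZZ[G]$-modules. Let $K$ be a cone of the composition
$$\big(\tau_{\leqslant 1}\RG(S^\circ)\big)[-2] \to \RG(S^\circ)[-2] \to \RG(Y^\circ),$$
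where $\tau_{\leqslant 1}$ is the canonical truncation. The source has cohomology only in degrees $2$ and $3$, where the composition induces $\alpha_2$ and $\alpha_3$. Hence $H^i(K) = H^i(Y^\circ)$ for $i \leqslant 0$ and for $i \geqslant 4$. In particular, the morphism $\RG(Y) \to \RG(Y^\circ) \to K$ is an isomorphism on $H^0$. Furthermore, $H^3(K) = \Coker\alpha_3$, and there are exact sequences
$$0 \to H^1(Y^\circ) \to H^1(K) \to \Ker\alpha_2 \to 0, \qquad 0 \to \Coker\alpha_2 \to H^2(K) \to \Ker\alpha_3 \to 0.$$

By Lemmas \ref{invariance} and \ref{open}, we can choose $b$, independently of $G$ and $Y$, so that $\Ker\beta$ and all $H^i(K)$ with $i \neq 4$ are $b$-small, and $\Coker\beta$ has order at most $b$. The modules $H^i(K)$ with $i \neq 4$ are then $b$-tame with $P = 0$. The module $H^4(K) = H^4(Y^\circ)$ is $b$-tame as well, because $H^4(S^\circ)$ is a permutation module.

If $\dim(X) = 2$, let $S$ be the disjoint union of the normalizations of the curves on $Y$. We take for $K$ a cone of the Gysin morphism $H^0(S)[-2] \to \RG(Y)$. Blowing up a point does not change $H^i(Y)$ for $i \neq 2$. It adds one and the same free summand to $H^0(S)$ and to $H^2(Y)$, so it does not change the kernel or the cokernel of $H^0(S) \to H^2(Y)$. Hence all $H^i(K)$ are $b$-small for some $b$ depending only on $X$.
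\end{proof}

\begin{theorem}\label{zero}
Let $X$ be a compact complex manifold of dimension $n \leqslant 3$ with $a(X) = 0$. Then $\rho(\Bim(X))$ is finite and $\rho_\infty(\Bim(X)) \leqslant 2n$.
\end{theorem}

\begin{proof}
The case of a point is trivial and curves are algebraic, so we may assume that $n = 2$ or $3$. Take $b$ from Proposition \ref{uniform}, and take $r_0$ and $N_0$ from Theorem \ref{criterion}. A finite abelian group of rank $r$ contains $(\ZZ/p\ZZ)^r$ for some prime $p$. Hence $\rho(\Bim(X)) \leqslant r_0$. If $\Bim(X)$ contains $(\ZZ/N\ZZ)^{2n+1}$, then every prime power dividing $N$ is less than $N_0$. This leaves finitely many values of $N$.
\end{proof}

\subsection{The general case}
It remains to combine Theorem \ref{zero} with the projective case along the algebraic reduction.

\begin{proof}[Proof of Theorems \ref{Main} and \ref{MainGeneral}]
The first theorem is a special case of the second. We prove by induction on $n$ that $\rho(\Bim(X)) < \infty$ and $\rho_\infty(\Bim(X)) \leqslant 2n$ whenever $a(X) \geqslant n-3$. If $a(X) = 0$, this is Theorem \ref{zero}.

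Suppose that $a(X) > 0$. We may assume that the algebraic reduction $f \colon X \to B$ is holomorphic. Choose a countable subgroup of $\Bim(X)_f$ with the same values of $\rho$ and $\rho_\infty$. By Lemma \ref{fiber}, it embeds into $\Bim(F)$ for a smooth fiber $F$. The dimension $n - a(X)$ of $F$ is less than $n$ and is at most $3$, so the induction hypothesis applies to $F$. Thus
$$\rho(\Bim(X)_f) < \infty, \qquad \rho_\infty(\Bim(X)_f) \leqslant 2(n - a(X)).$$
By Theorem \ref{projective}, we also have $\rho(\Bir(B)) < \infty$ and $\rho_\infty(\Bir(B)) \leqslant 2a(X)$. We conclude by applying Lemma \ref{subadditive} to the sequence \eqref{reduction}.
\end{proof}

\begin{corollary}\label{allgroups}
Let $X$ be a compact complex manifold of dimension $n$ with $a(X) \geqslant n-3$. There is a constant $C = C(X)$ such that
\begin{enumerate}
\item every finite subgroup of $\Bim(X)$ is generated by at most $C$ elements;
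\item every finite abelian subgroup of $\Bim(X)$ of exponent $d$ has order at most $Cd^{2n}$.
\end{enumerate}
In particular, $\Bim(X)$ does not contain all finite groups.
\end{corollary}

\begin{proof}
Put $\rho = \rho(\Bim(X))$. Let $P \subset \Bim(X)$ be a finite $p$-group, and let $A$ be a maximal abelian normal subgroup of $P$. Then $P/A$ is a $p$-group of automorphisms of an abelian $p$-group of rank at most $\rho$. Such a group is generated by $\rho(5\rho-1)/2$ elements \cite[Lemma 5]{Ros65}. Hence the number of generators of $P$ is bounded independently of $p$. By a theorem of R.~Guralnick \cite{Gur89} and A.~Lucchini \cite{Luc89}, a finite group whose Sylow subgroups are generated by $s$ elements is generated by $s+1$ elements. This proves (1).

By Theorem \ref{MainGeneral}, a finite abelian subgroup has at most $\rho$ invariant factors, and all of them except the $2n$ largest are bounded. This proves (2).
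\end{proof}

\begin{remark}
The induction above reduces Question \ref{question} in every dimension to manifolds of algebraic dimension zero, and Theorem \ref{criterion} has no restriction on the dimension. So a complete answer would follow from an analogue of Proposition \ref{uniform} for $n \geqslant 4$. Our proof of that proposition does not extend. In dimension $n \geqslant 4$, blow-ups also contribute to the cohomology in degrees $4, \ldots, 2n-3$, and we do not know how to remove this contribution equivariantly.
\end{remark}

\end{document}
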